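\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,array,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Ent}{\mathsf{H}}

\begin{document}

\title{Small Kakeya sets in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smallest Kakeya set in $\F_q^n$ has $\kappa(q)^{n+o(n)}$ points as $n$ grows. It is known that $\kappa(q)=q/2+O(1)$ for odd $q$. For even $q$, the bounds of Kopparty, Lev, Saraf and Sudan (2011) were improved by Kyureghyan, M\"uller and Wang (2013) to $(q+\sqrt q)/2$ when $q$ is a square and to about $5q/8$ when it is not. We prove that $\kappa(q)\le q\,2^{1/q-1}$ for every prime power $q$, so that $\kappa(q)=q/2+O(1)$ in all characteristics. This improves the earlier bounds for every $q\ge4$, odd $q$ included. For even $q$ the construction is explicit, and it shows that the Bukh--Chao lower bound is asymptotically attained whenever $n=o(q)$. We also prove that our constant is optimal in a class of constructions containing all additive and all coordinatewise ones.
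\end{abstract}

\maketitle

\section{Introduction}

A subset of $\F_q^n$ is called a {\em Kakeya set} if it contains a line in every direction. Let $K(q,n)$ be the smallest size of such a set. Wolff \cite{Wolff} asked whether $K(q,n)\ge c_nq^n$, and Dvir \cite{Dvir} proved that this is so. The constant was improved by Saraf and Sudan \cite{SS}, by Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, and by Bukh and Chao \cite{BC}. Together with the constructions in \cite{SS}, which extend a planar example of Mockenhaupt and Tao \cite{MT}, the last result gives $K(q,n)\sim 2^{1-n}q^n$ when $n$ is fixed and $q$ grows.

Less is known when the dimension grows. The relevant quantity is then
\[
\kappa(q)=\lim_{n\to\infty}K(q,n)^{1/n},
\]
and \cite{DKSS} gives $\kappa(q)\ge q^2/(2q-1)>q/2+1/4$. For odd $q$ the construction in \cite{SS} gives $\kappa(q)\le(q+1)/2$, which is very close. Its analogue in characteristic $2$ contains a whole hyperplane, and therefore gives only $\kappa(q)\le q$.

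Kopparty, Lev, Saraf and Sudan \cite{KLSS} obtained a base of roughly $2q/3$ for even $q$. Their method is to find a function $g:\F_q\to\F_q$ such that $g(x)+tx$ has a small image for every $t\in\F_q$, and to apply it to each coordinate. Kyureghyan, M\"uller and Wang \cite{KMW} improved the bounds by using $g(x)=x^{\sqrt q+1}$ and $g(x)=x^4+x^3$ (see Table \ref{known}). To our knowledge, it has remained open whether $\kappa(q)=q/2+O(1)$ for even $q$. For odd powers of $2$, even the leading coefficient was only known to lie between $1/2$ and $5/8$.

In this paper we settle this question. Put
\[
\beta(q)=q\,2^{1/q-1}.
\]
We will prove that $\kappa(q)\le\beta(q)$ for every prime power $q$. Consequently
\[
\frac q2+0.25<\kappa(q)<\frac q2+0.42
\]
holds without exception. We do not determine the exact value of $\kappa(q)$.

The method is elementary. In characteristic $2$, the image of $x^2+(a+t)x$ is a trace-$0$ hyperplane for all $t$ except $t=a$. We keep this defective function, but use a different $a$ in different coordinates, so that each $t$ is exceptional for only a fraction $1/q$ of them. In odd characteristic the exceptional $t$ depends on the direction of the line. There we reach the same constant by first treating the directions in which all field elements occur equally often.

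As a second contribution, we show that $\beta(q)$ is the exact limit of a large class of constructions. The class contains every coordinatewise choice of functions, and also every additive map of $\F_q^n$, however it mixes the coordinates.

Section \ref{sec_pre} reformulates the problem in terms of image sets. The constructions are given in Section \ref{sec_con}, and the optimality result is proved in Section \ref{sec_opt}.

\begin{table}[!h]
\begin{center}
{\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Upper bound} & \textbf{Conditions} & \textbf{Proved in}\\
\hline
$(q+1)/2$ & $q$ odd & \cite{SS,KLSS}\\
\hline
$q\,2^{-2/q}$ & $q\ge3$ & \cite{KLSS}\\
\hline
$(2q+1)/3$ & $q=2^k$, $k$ even & \cite{KLSS}\\
\hline
$2(q+\sqrt q+1)/3$ & $q=2^k$, $k$ odd & \cite{KLSS}\\
\hline
$(q+\sqrt q)/2$ & $q=2^k$, $k$ even & \cite{KMW}\\
\hline
$(5q+2\sqrt q+5)/8$ & $q=2^k$, $k$ odd & \cite{KMW}\\
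\hline
$q\,2^{1/q-1}$ & all $q$ & here\\
\hline
\end{tabular}
}
\end{center}
\caption{Upper bounds on $\kappa(q)$}\label{known}
\end{table}

\section{Preliminaries}\label{sec_pre}

\begin{notation}
We fix the following symbols.
\[
\begin{array}{ll}
q=p^k,\ \F=\F_q, & p \textrm{ prime},\\
\tr:\F\to\F_p, & \textrm{the absolute trace},\\
I_f(t)=\{f(x)+tx \ : \ x\in\F^m\}, & f:\F^m\to\F^m,\ t\in\F,\\
\mu(f)=\max_{t\in\F}\#I_f(t), & \\
\beta=\beta(q)=q\,2^{1/q-1}. &
\end{array}
\]
We write $\log$ for the binary logarithm and $\Ent$ for Shannon entropy in bits.
\end{notation}

\subsection{Definitions and basics}

A set $E\subseteq\F^n$ is Kakeya if and only if for every $x\in\F^n$, including $x=0$, there is a $y\in\F^n$ with $y+\F x\subseteq E$. It follows that a Cartesian product of Kakeya sets is Kakeya. Thus $K(q,m+n)\le K(q,m)K(q,n)$, and the limit defining $\kappa(q)$ exists by Fekete's lemma.

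We will compare our constructions with the following lower bound.

\begin{proposition}[Bukh and Chao \cite{BC}]\label{prop_bc}
For every prime power $q$ and every $n\ge1$,
\[
K(q,n)\ge\left(2-\frac1q\right)^{1-n}q^n.
\]
\end{proposition}

\subsection{A lemma on image sets}

The link between Kakeya sets and image sets is taken from \cite{KLSS}, where it is used for maps that apply one function to every coordinate. We need it for arbitrary maps.

\begin{lemma}\label{lem_image}
Let $m\ge1$ and $f:\F^m\to\F^m$. Then
\begin{enumerate}[(i)]
\item $K(q,m)\le\sum_{t\in\F}\#I_f(t)\le q\,\mu(f)$,
\item $K(q,m+1)\le K(q,m)+\sum_{t\in\F}\#I_f(t)$.
\end{enumerate}
Conversely, there is an $f$ with $\mu(f)\le K(q,m)$.
\end{lemma}

\begin{proof}
For (i), the union of the sets $I_f(t)$ contains $f(x)+\F x$ for every $x$. For (ii), the set
\[
\{(y,t) \ : \ t\in\F,\ y\in I_f(t)\}\subseteq\F^{m+1}
\]
contains the line through $(f(x),0)$ with direction $(x,1)$. The directions $(x,0)$ are supplied by a Kakeya set in $\F^m\times\{0\}$.

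For the converse, take a smallest Kakeya set $E$ and choose $f(x)$ with $f(x)+\F x\subseteq E$. Then $I_f(t)\subseteq E$ for all $t$.
\end{proof}

Hence $\kappa(q)$ is also the limit of $(\min_f\mu(f))^{1/m}$.

\section{The new Kakeya sets}\label{sec_con}

\subsection{Even characteristic}

For $m=sq+r$ with $s\ge0$ and $0\le r<q$, put
\[
S_m=(q+r)\,2^s\left(\frac q2\right)^m.
\]

\begin{theorem}\label{thm_even}
Let $q$ be even and $n\ge1$. Then $K(q,n)<5\beta^n$. More precisely, for $q\ge4$ we have
\begin{equation}\label{eq_even}
K(q,n)\le\sum_{m=0}^{n-1}S_m<\frac{q}{q-2}\,S_{n-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $m=sq+r\ge1$. Choose $a_1,\dots,a_m\in\F$ so that $r$ elements of $\F$ occur $s+1$ times each and the other $q-r$ elements occur $s$ times each. Define
\begin{equation}\label{eq_f}
f(x_1,\dots,x_m)=(x_1^2+a_1x_1,\ \dots,\ x_m^2+a_mx_m).
\end{equation}
The additive map $z\mapsto z^2+bz$ of $\F$ has kernel $\{0,b\}$. Its image therefore has $q/2$ elements if $b\ne0$, and $q$ elements if $b=0$. The set $I_f(t)$ is the Cartesian product of these images for $b=a_1+t,\dots,a_m+t$. Therefore
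\begin{equation}\label{eq_slice}
\#I_f(t)=\left(\frac q2\right)^m2^{\#\{i\,:\,a_i=t\}},
\end{equation}
and
\[
\sum_{t\in\F}\#I_f(t)=\left(\frac q2\right)^m\left(r\,2^{s+1}+(q-r)\,2^s\right)=S_m.
\]
Since $K(q,1)=q=S_0$, the first inequality of \eqref{eq_even} follows from Lemma \ref{lem_image} (ii) by induction.

Next, we have
\[
\frac{S_{m+1}}{S_m}=\frac q2\cdot\frac{q+r+1}{q+r}>\frac q2,
\]
where the equality also holds for $r=q-1$. For $q\ge4$, comparison with a geometric series of ratio $2/q$ gives the second inequality of \eqref{eq_even}.

Finally, let $\theta=r/q$. The maximum of $(1+\theta)2^{-\theta}$ on $[0,1]$ is $2/(e\ln2)<1.07$, so that
\[
S_m=q\,\beta^m\,(1+\theta)\,2^{-\theta}<1.07\,q\,\beta^m.
\]
If $q\ge4$, then $q/(q-2)\le2$ and $q<2\beta$, and \eqref{eq_even} gives $K(q,n)<4.28\,\beta^n$. If $q=2$, then Lemma \ref{lem_image} (i) gives $K(2,n)\le S_n<2.14\,\beta^n$.
\end{proof}

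\begin{remark}
The subset of $\F^{m+1}$ obtained from \eqref{eq_f} is
\[
\left\{(y,t)\ : \ \tr\left(\frac{y_i}{(t+a_i)^2}\right)=0 \textrm{ for every $i$ with } a_i\ne t\right\}.
\]
The choice $a_1=\dots=a_m=0$ is the construction presented in \cite{SS}. By \eqref{eq_slice}, the product $\prod_t\#I_f(t)$ does not depend on the $a_i$. Our choice makes its factors as equal as possible.
\end{remark}

For even $q$, we can now say exactly how far the asymptotic formula for fixed dimension extends.

\begin{corollary}\label{cor_range}
Let $q\ge4$ be even and $n\ge1$. Then
\[
e^{(n-1)/(2q)}\le\frac{K(q,n)}{2^{1-n}q^n}\le\frac{q}{q-2}\,e^{(n-1)/q}.
\]
In particular, let $q\to\infty$ through powers of $2$ and let $n=n(q)$. Then $K(q,n)\sim2^{1-n}q^n$ if and only if $n=o(q)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop_bc}, the quotient is at least $(1-\frac1{2q})^{1-n}\ge e^{(n-1)/(2q)}$. Writing $n-1=sq+r$, we have
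\[
S_{n-1}=2^{1-n}q^n\cdot2^s\left(1+\frac rq\right)\le2^{1-n}q^n\,e^{s+r/q},
\]
and the upper bound follows from \eqref{eq_even}.
\end{proof}

\subsection{Odd characteristic}

Here we combine the parabola construction of \cite{MT,SS} with a restriction to directions of prescribed composition. Such a restriction, followed by a random covering of the remaining directions, was applied in \cite{KLSS} to a different construction to obtain the bound $q\,2^{-2/q}$.

\begin{theorem}\label{thm_odd}
Let $q$ be odd and let $m$ be a positive multiple of $q$. Then
\[
K(q,m)\le q\left(1+m(m+1)^q\ln q\right)\beta^m.
\]
\end{theorem}

\begin{proof}
Write $m=sq$. Let $B$ be the set of vectors in $\F^m$ in which every element of $\F$ occurs exactly $s$ times. Put $f(x)=(x_1^2,\dots,x_m^2)$ and
\[
J(t)=\{f(x)+tx \ : \ x\in B\}.
\]
If $y=f(x)+tx$ with $x\in B$, then $y_i+t^2/4=(x_i+t/2)^2$. This is zero for exactly $s$ indices $i$, and a nonzero square for all the others. Hence
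\[
\#J(t)\le\binom ms\left(\frac{q-1}2\right)^{m-s}\le q^m\,2^{s-m}=\beta^m,
\]
since $\binom ms(q-1)^{m-s}$ is one term in the expansion of $(1+(q-1))^m$.

We now cover $\F^m$ by translates of $B$. Sort the vectors of $\F^m$ according to how often each field element occurs. There are at most $(m+1)^q$ classes. The class $B$ is a largest one, because a multinomial coefficient is maximal when its parts are equal. Thus $\#B\ge q^m(m+1)^{-q}$.

Let $N=1+\lfloor m(m+1)^q\ln q\rfloor$, and choose $c_1,\dots,c_N\in\F^m$ independently and uniformly. A given vector lies in none of the sets $B+c_j$ with probability at most $\exp(-N(m+1)^{-q})<q^{-m}$. So there is a choice for which these sets cover $\F^m$. For this choice, let
\[
E=\bigcup_{j=1}^N\ \bigcup_{t\in\F}\ \bigl(J(t)+tc_j\bigr).
\]
Every $d\in\F^m$ has the form $x+c_j$ with $x\in B$, and then $f(x)+td\in J(t)+tc_j$ for all $t$. Therefore $E$ is a Kakeya set, and $\#E\le qN\beta^m$.
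\end{proof}

\subsection{The growth constant}

\begin{corollary}\label{cor_main}
For every prime power $q$,
\[
\frac q2+\frac14<\frac{q^2}{2q-1}\le\kappa(q)\le\beta(q)\le\frac q2+\sqrt2-1.
\]
Moreover, $\beta(q)=\frac q2+\frac{\ln2}2+O(\frac1q)$.
\end{corollary}

\begin{proof}
The lower bound follows from Proposition \ref{prop_bc}. The bound $\kappa(q)\le\beta(q)$ follows from Theorems \ref{thm_even} and \ref{thm_odd}, since the limit may be computed along the multiples of $q$. We have $\beta(q)-\frac q2=\frac q2(2^{1/q}-1)$. This decreases with $q$ by the convexity of $u\mapsto2^u$, and it equals $\sqrt2-1$ at $q=2$. Expanding $2^{1/q}$ gives the last claim.
\end{proof}

Note that $\beta(q)<(q+1)/2$ for all $q$, and that $\beta(q)<q\,2^{-2/q}$ exactly when $q>3$. Thus the corollary improves on all the earlier entries of Table \ref{known} for every $q\ge4$. Some values are listed in Table \ref{values}.

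\begin{table}[!h]
\begin{center}
{\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$q$ & $4$ & $5$ & $7$ & $8$ & $9$ & $16$ & $32$\\
\hline
earlier bound & $2.828$ & $3$ & $4$ & $6.332$ & $5$ & $10$ & $22.039$\\
\hline
$\beta(q)$ & $2.378$ & $2.872$ & $3.864$ & $4.362$ & $4.860$ & $8.354$ & $16.350$\\
\hline
lower bound & $2.286$ & $2.778$ & $3.769$ & $4.267$ & $4.765$ & $8.258$ & $16.254$\\
\hline
\end{tabular}
}
\end{center}
\caption{Bounds on $\kappa(q)$, rounded to three decimals}\label{values}
\end{table}

\section{Optimality for additive and triangular maps}\label{sec_opt}

Call $g:\F^d\to\F^d$ {\em basic} if $d=1$, or if $g-g(0)$ is additive. Call $f:\F^m\to\F^m$ {\em triangular} if the coordinates can be split into blocks $x=(x^1,\dots,x^l)$ so that
\[
f(x)=\bigl(f^1(x^1),\ f^2(x^1,x^2),\ \dots,\ f^l(x^1,\dots,x^l)\bigr),
\]
where $f^j$ is a basic function of $x^j$ for every fixed value of the earlier blocks. All additive maps and all coordinatewise maps are triangular.

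\begin{lemma}\label{lem_basic}
Let $g:\F^d\to\F^d$ be basic and let $X$ be uniform on $\F^d$. Then
\[
\sum_{t\in\F}\Ent\bigl(g(X)+tX\bigr)\ge dq\log q-d(q-1)=dq\log\beta.
\]
\end{lemma}

\begin{proof}
First let $d=1$. Let $n_t(x)$ be the number of $x'\in\F$ with $g(x')+tx'=g(x)+tx$. Each $x'\ne x$ is counted for exactly one $t$, so $\sum_t(n_t(x)-1)=q-1$. Since $\log n\le n-1$ for all positive integers $n$,
\[
\sum_t\Ent\bigl(g(X)+tX\bigr)=q\log q-\frac1q\sum_x\sum_t\log n_t(x)\ge q\log q-(q-1).
\]

Now let $g-g(0)$ be additive. We may assume $g(0)=0$. We use a block version of the classical Dickson matrix of a linearized polynomial (cf.\ \cite{LN}). For a vector or matrix $A$, let $A^{[i]}$ be obtained by raising each entry to the power $p^i$. There are $d\times d$ matrices $A_j$ over $\F$ with
\[
g(x)=\sum_{j=0}^{k-1}A_jx^{[j]}.
\]
Let $M(T)$ be the $kd\times kd$ matrix over $\F[T]$ whose block in position $(i,j)$, for $0\le i,j<k$, is
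\[
A_{j-i}^{[i]}+\delta_{ij}\,T^{p^i}I_d,
\]
with subscripts read modulo $k$. In each row, the diagonal entry is monic and is the only nonconstant entry. Hence $\det M(T)$ is monic of degree
\[
d(1+p+\dots+p^{k-1})=d\,\frac{q-1}{p-1}.
\]

Put $v(x)=(x^{[0]},\dots,x^{[k-1]})\in\F^{kd}$. For $t\in\F$ we have
\[
M(t)\,v(x)=v\bigl(g(x)+tx\bigr).
\]
If $b_1,\dots,b_k$ is a basis of $\F$ over $\F_p$, then the matrix $(b_j^{p^i})$ is invertible. Therefore the $\F_p$-linear map $v$ takes $\F_p$-independent vectors to $\F$-independent vectors.

Let $w_t$ be the $\F_p$-dimension of the kernel of $x\mapsto g(x)+tx$. We have just shown that $M(t)$ has nullity at least $w_t$. After multiplication on the right by a constant invertible matrix, $w_t$ columns of $M(T)$ vanish at $T=t$. So $(T-t)^{w_t}$ divides $\det M(T)$, and
\[
\sum_{t\in\F}w_t\le d\,\frac{q-1}{p-1}.
\]
Finally, $\Ent(g(X)+tX)=d\log q-w_t\log p$ and $\log p\le p-1$, which gives the claim.
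\end{proof}

\begin{theorem}\label{thm_opt}
Every triangular map $f:\F^m\to\F^m$ satisfies
\[
\prod_{t\in\F}\#I_f(t)\ge\beta^{qm},
\]
and hence $\mu(f)\ge\beta^m$. If $q$ is even and divides $m$, then the minimum of $\mu(f)$ over all triangular maps is exactly $\beta^m$.
\end{theorem}

\begin{proof}
Let the blocks have sizes $d_1,\dots,d_l$. Let $X=(X^1,\dots,X^l)$ be uniform on $\F^m$, and put $Y_t=f(X)+tX$. The first $j-1$ blocks of $Y_t$ are functions of the first $j-1$ blocks of $X$. By the chain rule,
\begin{align*}
\log\#I_f(t)\ge\Ent(Y_t)&=\sum_{j=1}^l\Ent\bigl(Y_t^j\mid Y_t^1,\dots,Y_t^{j-1}\bigr)\\
&\ge\sum_{j=1}^l\Ent\bigl(Y_t^j\mid X^1,\dots,X^{j-1}\bigr).
\end{align*}
Given any values of $X^1,\dots,X^{j-1}$, the block $X^j$ is uniform, and $Y_t^j=g(X^j)+tX^j$ for a basic map $g$ that does not depend on $t$. Summing over $t$ and applying Lemma \ref{lem_basic}, we obtain
\[
\sum_t\log\#I_f(t)\ge\sum_jd_j\,q\log\beta=qm\log\beta.
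\]
If $q$ is even and divides $m$, then the map \eqref{eq_f} is triangular, and $\#I_f(t)=\beta^m$ for every $t$ by \eqref{eq_slice}.
\end{proof}

\begin{remark}
For $q=2$ no hypothesis on $f$ is needed. The pair $(f(x),f(x)+x)$ determines $x$, so $\#I_f(0)\cdot\#I_f(1)\ge2^m$. This recovers the known value $\kappa(2)=\sqrt2=\beta(2)$.
\end{remark}

\section{Conclusion and open problems}

Characteristic $2$ does not force larger Kakeya sets: for every $q$, the constant $\kappa(q)$ exceeds $q/2$ by less than $0.42$. The interval that remains for $\kappa(q)$ has length tending to $(2\ln2-1)/4<0.1$. By Theorem \ref{thm_opt}, no further choice of one-variable functions or additive maps in Lemma \ref{lem_image} can lower its upper end.

\begin{problem}
Does $\kappa(q)-q/2$ converge as $q\to\infty$? If so, where in $[\frac14,\frac{\ln2}2]$ is the limit?
\end{problem}

The determinant argument in Lemma \ref{lem_basic} depends on additivity, and we have not been able to extend it to all maps.

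\begin{problem}
Is $\kappa(q)=\beta(q)$ for all even $q$? In particular, is $\kappa(4)=2^{5/4}$?
\end{problem}

Our construction avoids the one-variable question studied in \cite{KLSS,KMW}, which is of interest in its own right.

\begin{problem}
For $q$ an odd power of $2$, is there a function $g:\F_q\to\F_q$ with $\mu(g)=(\frac12+o(1))q$?
\end{problem}

\end{document}
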